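\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Young walls and decomposition matrices]
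{Young walls of type $D_n^{(1)}$\\ and decomposition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the global basis of the Fock space of Young walls of
type $D_n^{(1)}$ computes decomposition numbers. The algebras are
convolution algebras for the action of $Sp(2d)$ on
$\bigwedge^2\C^{2d}\oplus(\C^{2d})^{\oplus n}$. Their simple modules
and standard modules are indexed by the proper Young walls, and the
simple modules of bounded support by the reduced ones. The graded
decomposition matrix is the inverse of the matrix of the global basis,
evaluated at $q=-v$. This solves, in type $D_n^{(1)}$, the problem
that Kang posed when he introduced Young walls.
\end{abstract}

\maketitle

\section*{Introduction}

Lascoux, Leclerc and Thibon \cite{LLT} expanded the global basis of
the basic representation of $U_q(A_n^{(1)})$ in Young diagrams. They
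conjectured that the coefficients at $q=1$ are the decomposition
numbers of Hecke algebras at roots of unity. Ariki proved this
\cite{Ar}, and Varagnolo and Vasserot extended it to the whole Fock
space and to $q$-Schur algebras \cite{VV99}. Fock spaces of type $A$
also govern category $\mathcal O$ for cyclotomic rational Cherednik
algebras \cite{Lo, RSVV, We17}. There, level-rank duality replaces the
matrix of a global basis by its inverse at $-q$.

\vskip 3mm

For the other classical affine types, Kang \cite{Kang} replaced Young
diagrams by {\it Young walls}. The proper Young walls form a basis of
the Fock space of Kashiwara, Miwa, Petersen and Yung
\cite{KMPY, KKw}, and this space has a global basis \cite{Kas, KKw}
$$G(Y)=\sum_{Y'}d_{Y',Y}(q)\,Y'.$$
In the introduction of \cite{Kang}, Kang asked for an algebraic
structure whose irreducible modules are labelled by the reduced proper
Young walls, and whose decomposition matrices can be read off from the
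polynomials $d_{Y',Y}(q)$.

\vskip 3mm

The labelling is by now understood. Hecke--Clifford algebras provide
it in type $A_{2n}^{(2)}$ \cite{BK}, and cyclotomic quiver Hecke
algebras provide it in every type \cite{KK, LV}. In symmetric types
the projective modules of the latter give the global basis of the
basic representation \cite{VV11}. These results do not interpret the
basis of Young walls, and so they do not interpret the $d_{Y',Y}(q)$.
In type $D_n^{(1)}$ the walls are known to index cells in equivariant
Hilbert schemes \cite{GNS}, but to our knowledge the polynomials have
had no representation theoretic meaning. They cannot be multiplicities
as in Ariki's theorem, because $-q^2$ is one of them
(Example \ref{ex}).

\vskip 3mm

In this paper we solve Kang's problem in type $D_n^{(1)}$. To each
weight of the Fock space we attach a graded algebra $\cH(\nu,d)$. Its
modules have weight spaces indexed by the chambers of a real
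hyperplane arrangement. For each proper Young wall $Y$ we construct a
{\it standard module} $\Delta(Y)$ and a simple module $L(Y)$, and we
prove that these are all the simple modules and that
$$[L(Y)]=\sum_{Y'}d_{Y',Y}(-v)\,[\Delta(Y')],$$
where $v$ is the grading shift. Moreover, $L(Y)$ vanishes on the
unbounded chambers exactly when $Y$ is reduced. In particular, the
inverse of the matrix $(d_{Y',Y}(-v))$ has nonnegative coefficients.
With type $A$, this covers the simply-laced types of \cite{Kang}. We
do not treat the other four.

\vskip 3mm

The algebras $\cH(\nu,d)$ belong to a class studied by Sauter
\cite{Sa} and Webster \cite{We16}. Webster showed that such algebras
describe weight modules over quantized Coulomb branches at integral
values of the parameters, and that bounded support corresponds to
finite dimension. In that language, which we shall not need, our
theorem is a Kazhdan--Lusztig character formula for the gauge group
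$Sp(2d)$ with one antisymmetric and $n$ fundamental matter fields.
This group has no nontrivial character with which to define a category
$\mathcal O$. We obtain standard modules instead by minimizing the
Euclidean norm, as in the Langlands classification. The local geometry
at the fixed points of the sign changes is that of Kato's exotic
nilpotent cone \cite{Kato}, whose tempered modules were studied in
\cite{CK}.

\vskip 3mm

Section 1 recalls the Fock space and introduces a second basis of it.
Section 2 defines the algebras, and Section 3 their tempered modules.
There are two local problems. In Section 4 we solve the first by
Lusztig's braid group action, and find the Chevalley generators. In
Section 5 we solve the second, and find the blocks of half-unit
thickness. The main result (Theorem \ref{thm:main}) is proved in
Section 6, which ends with an example.

\vskip 1cm

\section{Young walls and the Fock space}

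Let $\g$ be of type $D_n^{(1)}$ $(n\ge4)$. We use the notation of
\cite{Kang}. Up to a diagram automorphism, the level $1$ weights are
$\La_0$ and $\La_1$, and we treat these two together.

A column of a Young wall is determined by the element of the perfect
crystal $\{1,\dots,n,\bar n,\dots,\bar1\}$ read from its top
\cite[\S7]{Kang} and by the number of periods below it. We write the
columns as $i_k$ and $\bar i_k$. For $k\in\Z$ these symbols form a
basis of the affinized vector representation. The nonzero values of
$f_1,\dots,f_{n-1}$ on this basis are
$$f_i\,i_k=(i+1)_k,\qquad f_i\,\overline{(i+1)}_k=\bar i_k .$$
Moreover $f_0=\sigma_0f_1\sigma_0$ and $f_n=\sigma_nf_{n-1}\sigma_n$,
where $\sigma_0$ exchanges $1_k$ with $\bar1_k$, and $\sigma_n$
exchanges $n_k$ with $\bar n_{k+1}$. Choose a point $\phi$ of
$$\Theta_+=\{0<\phi_1<\dots<\phi_n<\tfrac12\},$$
and give $i_k$ the {\it height} $k+\phi_i$ and $\bar i_k$ the height
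$k-\phi_i$. The columns whose top has half-unit thickness come in
pairs, one for each {\it level} $h\in\frac12\Z_{\ge0}$:
$$(A_h,B_h)=\begin{cases}(\bar1_h,\,1_h)&\text{if }h\in\Z,\\
(n_{h-1/2},\,\bar n_{h+1/2})&\text{otherwise.}\end{cases}$$

Read from right to left, a proper Young wall is an infinite word in
the columns. The heights decrease strictly, except that the letters
$A_h,B_h$ form an arbitrary alternating subword. We call this subword
the {\it $h$-string}. It is finite for $h>0$ and infinite for $h=0$.
The ground-state walls are $Y_{\La_0}=A_0B_0A_0\cdots$ and
$Y_{\La_1}=B_0Y_{\La_0}$.

Let $\cF=\cF(\La_0)\oplus\cF(\La_1)$ be the $\Q(q)$-vector space with
basis the proper Young walls. We write the $q$-wedge product of a
column $c$ and a vector $u$ as $cu$.

\begin{prop}[\cite{KMPY}; see also \cite{KKw}]\label{prop:fock}
The space $\cF$ is an integrable $U_q(\g)$-module with the following
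properties.

{\rm(a)} $f_i(cu)=q^{\langle h_i,\wt u\rangle}(f_ic)u+c(f_iu)$. On a
ground-state wall, $f_i$ acts through the first column only.

{\rm(b)} Two columns that differ only in their subscripts
anticommute, and $c\,(f_ic)=-q\,(f_ic)\,c$.

{\rm(c)} There are operators $b_k$ $(k>0)$ of weight $k\delta$ that
commute with all $e_i,f_i$ and act as derivations, lowering the
subscript of a column by $k$. The common kernel of the $e_i$ and the
$b_k$ is spanned by the ground-state walls.

{\rm(d)} $\cF(\La)=\bigoplus_{d\ge0}\cF^{(d)}$ with
$\cF^{(d)}\cong V(\La-d\delta)^{\oplus p(d)}$, where $p(d)$ is the
number of partitions of $d$.
\end{prop}

The involutions $\sigma_0,\sigma_n$ act on $\cF$ column by column,
and they conjugate $f_1$ to $f_0$ and $f_{n-1}$ to $f_n$.

\begin{defi}\label{def:G}
(a) The {\it bar involution} of $\cF$ is the weight preserving map,
semilinear for $q\mapsto q^{-1}$, that fixes the ground-state walls
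and commutes with all $e_i$, $f_i$ and $b_k$.

(b) The {\it global basis} element $G(Y)=\sum_{Y'}d_{Y',Y}(q)Y'$ is
the bar-invariant vector in $Y+\sum_{Y'}q\Z[q]\,Y'$.
\end{defi}

By Proposition \ref{prop:fock}(c) there is at most one bar
involution. Global bases of Fock spaces were constructed in
\cite{Kas}. The existence of the bar involution, and the existence and
uniqueness of $G(Y)$, will also follow from Section 6. For reduced
$Y$, the $G(Y)$ form the global basis of $\cF^{(0)}=V(\La)$
\cite{Kang, KKw}.

\vskip 3mm

We need a second basis. Put $C_h=A_hB_h+q^2B_hA_h$ for $h>0$, and give
it the height $h$. Omitting the subscript $h$, we have $AA=BB=0$, so
\begin{equation}\label{eq:strings}
\begin{gathered}
C^lA=(AB)^lA,\qquad BC^l=B(AB)^l,\qquad BC^lA=(BA)^{l+1},\\
C^l=(AB)^l+q^{2l}(BA)^l\quad(l>0).
\end{gathered}
\end{equation}

\begin{defi}
(a) A {\it bead configuration} is a pair $(S,\kappa)$. Here
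$S=(S_1,\dots,S_n)$, where $S_i\subset\phi_i+\Z$ contains all very
negative elements and no very positive ones, and $\kappa=(l_h)_{h>0}$
is a finitely supported family of nonnegative integers.

(b) The vector $u(S,\kappa)$ is the product, in order of decreasing
height, of the following factors, followed by $Y_{\La_0}$: the column
$i$ of height $p$ for each positive $p\in S_i$; the column $\bar i$ of
height $-p$ for each negative $p\in(\phi_i+\Z)\setminus S_i$; and the
powers $C_h^{l_h}$.
\end{defi}

By \eqref{eq:strings}, the $u(S,\kappa)$ form a basis of $\cF$. Its
transition matrix to the Young walls is unitriangular over $\Z[q]$,
and is the identity modulo $q$.

\begin{lem}\label{lem:fi}
Let $1\le i<n$, and identify $\phi_i+\Z$ with $\phi_{i+1}+\Z$ by the
translation $\phi_{i+1}-\phi_i$. Then
\begin{equation}\label{eq:fi}
f_i\,u(S,\kappa)=\sum_{p\in S_i\setminus S_{i+1}}
q^{\#\{p'\in S_i:\,p'\prec p\}-\#\{p'\in S_{i+1}:\,p'\prec p\}}\,
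u(S^p,\kappa),
\end{equation}
where $p'\prec p$ means $|p'|<|p|$, and $S^p$ is obtained by moving
$p$ from $S_i$ to $S_{i+1}$. On each weight space, the matrix of $e_i$
is a power of $q$ times the transposed matrix.
\end{lem}

\begin{proof}
Suppose that $f_i$ acts on a column of level $h$. Then $f_iA=0$, and
the column $c=f_iB$ is also obtained from $A$ by adding one block. So
$$f_iC=Ac+q^2q^{-1}cA=0$$
by Proposition \ref{prop:fock}. Thus $f_i$ acts only on the other
factors of $u(S,\kappa)$. Each resulting product is again ordered by
height, or has a repeated column. This gives \eqref{eq:fi}. It is the
formula for a tensor power of the two-dimensional
$U_q(\mathfrak{sl}_2)$-module in its standard basis, and the last
statement follows.
\end{proof}

The set $S_i$ is obtained from $\{p\in\phi_i+\Z:p<m_i\}$ by moves
$p\to p+1$ to unoccupied positions, for a unique
\begin{equation}\label{eq:mass}
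m_i=\phi_i-\tfrac12+\nu_i,\qquad\nu_i\in\Z .
\end{equation}
We call $m_i$ the $i$-th {\it mass}. Record each move by its midpoint
$p+\frac12$, and record each factor $C_h$ by the $2h$ numbers
$-h+\frac12,\dots,h-\frac12$. These numbers form a vector
$x(S,\kappa)\in\R^d$, defined up to order. The $u(S,\kappa)$ with
given $\nu\in\Z^n$ and $d\ge0$ span a weight space $\cF_{\nu,d}$. Its
weight is obtained by subtracting $d\delta$ from the extremal weight
with classical part $\nu$.

\vskip 1cm

\section{The algebras $\cH(\nu,d)$}

Fix $\nu\in\Z^n$ and $d\ge0$. Let $E=\C^{2d}$ be a symplectic space,
and put
$$\bG=Sp(E),\qquad \bN=\textstyle\bigwedge^2E\oplus E^{\oplus n}.$$
The Weyl group $W$ acts on $\R^d$ by signed permutations. We let
$\phi$ vary in the alcove
$$\Theta=\{|\phi_1|<\phi_2<\dots<\phi_n<1-\phi_{n-1}\},$$
and we define the masses by \eqref{eq:mass}. To the weight lines of
$\bN$ we attach the following affine functions of $z=(x,\phi)$:
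$$\pm x_a\pm x_b-1\quad(a<b),\qquad \pm x_a-m_i ,$$
and the constant $-1$ to the lines of weight zero. Their zero sets are
hyperplanes of {\it multiplicity} $1$. The root hyperplanes
$x_a=\pm x_b$ and $x_a=0$ are given the multiplicity $-2$. We write
$\deg(z,z')$ for the total multiplicity of the hyperplanes that
strictly separate $z$ from $z'$. A {\it chamber} is a component of the
complement of all the hyperplanes in $\R^d\times\Theta$.

For $z$ in a chamber, let $\bB_z$ be the Borel subgroup whose roots
are positive at $z$. Let $\bN_z$ be the sum of the weight lines whose
functions are positive at $z$. Let $P_z$ be the direct image of the
constant perverse sheaf, with complex coefficients, under the proper
map $\bG\times_{\bB_z}\bN_z\to\bN$. It depends only on the $W$-orbit
of the chamber.

\begin{defi}
(a) $\cH(\nu,d)=\Ext^*_{\bG}(\bigoplus_zP_z,\bigoplus_zP_z)$, where
$z$ runs over the chambers modulo $W$.

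(b) A {\it module} is a finite dimensional graded right module $M$. We
view it as a contravariant functor on sums of shifts of summands of
the $P_z$. Its {\it character} is the function $z\mapsto\dim_vM(P_z)$.

(c) A module has {\it bounded support} if its character vanishes on
every unbounded chamber.
\end{defi}

A description of such algebras by polynomials and Demazure operators
can be found in \cite{Sa, We16}.

By the decomposition theorem, $P_z$ is a sum of shifts of simple
perverse sheaves, with multiplicities invariant under
$v\mapsto v^{-1}$. The multiplicity spaces are the simple modules, up
to shift \cite[\S8.6]{CG}. We always normalize simple modules in this
way, so their characters are bar-invariant.

Let $K=K(\nu,d)$ be the $\Q(v)$-vector space with basis these simple
perverse sheaves. On this basis the form
$\langle Q,Q'\rangle=\dim_v\Ext^*_{\bG}(Q,Q')$ takes values in
$\delta_{QQ'}+v\Z[[v]]$, so it is nondegenerate on every subspace. The
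{\it class} $[M]\in K$ of a module is defined by
$\langle Q,[M]\rangle=\dim_vM(Q)$. The simple classes form the dual
basis, which is again orthonormal modulo $v$. Looking at the lowest
power of $v$, we see that
\begin{equation}\label{eq:pos}
\langle[M],[M]\rangle\in1+v\Q[[v]]\ \Longrightarrow\
[M]\in[L]+\sum_{L'}v\Z_{\ge0}[v]\,[L']
\end{equation}
for some simple module $L$.

Let $K'\subset K$ be the span of the $P_z$. An element $\chi\in K'$ is
determined by its character $\chi(z)=\langle P_z,\chi\rangle$. Applying
$v\mapsto v^{-1}$ to all values of the character defines an involution
$\chi\mapsto\bar\chi$ of $K'$. A linear map commutes with it if and
only if the adjoint map sends each $P_z$ to a combination of the
$P_{z'}$ with bar-invariant coefficients.

For a point $o\in\R^d\times\overline\Theta$, keep only the roots,
weight lines and hyperplanes whose functions vanish at $o$. This gives
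{\it local} data $\bG_o,\bN_o,W_o$, local chambers, sheaves $P^o_z$ and
spaces $K'_o\subset K_o$. Everything in this section also holds with
the local data in place of the global ones.

\begin{prop}\label{prop:ind}
{\rm(a)} $\langle P_z,P_{z'}\rangle=(1-v^2)^{-d}\sum_{w\in W}
v^{\deg(z,wz')}$.

{\rm(b)} There is a functor $\Ind_o$ with $\Ind_oP^o_z=P_z$ for $z$
near $o$. There is an exact functor $\Ind_o$ on modules, left adjoint
to $L\mapsto L\circ\Ind_o$, with $[\Ind_oM]=\Ind_o[M]$.

{\rm(c)} For $\chi\in K'_o$ we have
\begin{equation}\label{eq:char}
(\Ind_o\chi)(z)=\sum_{w\in W_o\backslash W}v^{\deg(o,wz)}\chi(wz).
\end{equation}
\end{prop}

\begin{proof}
(a) The Ext group is the equivariant Borel--Moore homology of a fibre
product. This is a union of vector bundles with fibres
$\bN_z\cap\bN_{wz'}$ over the orbits $\bG/(\bB_z\cap\bB_{wz'})$. The
fundamental class of the $w$-th bundle has degree $\deg(z,wz')$.

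(b) Let $\bP\subset\bG$ and $\bN^{\ge}\subset\bN$ be given by the
functions that are nonnegative at $o$. The functor $\Ind_o$ on sheaves
is the suitably shifted pull-push along
$\bN_o/\bG_o\leftarrow\bN^{\ge}/\bP\to\bN/\bG$. Its left adjoint
$\Res_o$ restricts to $\bN^{\ge}$ and takes the direct image with
compact supports. Stratify the inverse image of $\bN^\ge$ in
$\bG\times_{\bB_z}\bN_z$ by the $\bP$-orbits on the flag variety. The
stratum of $w\in W_o\backslash W$ is an iterated affine bundle over
the variety that defines $P^o_{wz}$. As in \cite[9.2]{Lu93}, the
resulting filtration splits, and counting dimensions gives
$$\Res_oP_z=\bigoplus_{w\in W_o\backslash W}P^o_{wz}[\deg(o,wz)].$$
Put $\Ind_oM=M\circ\Res_o$. This functor is exact, and it sends the
projective module represented by $Q$ to the one represented by
$\Ind_oQ$. The rest of (b) follows, and so does (c).
\end{proof}

The map $\Ind_o\colon K'_o\to K'$ depends only on the facet of $o$.
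Induction is transitive, as one sees on the $P_z$.

The substitution $(\nu_1,\phi_1)\mapsto(1-\nu_1,-\phi_1)$ changes the
sign of $m_1$, and $(\nu_n,\phi_n)\mapsto(-\nu_n,1-\phi_n)$ changes
the sign of $m_n$. Both preserve $\Theta$ and the hyperplanes. By (a)
they define isometries $\sigma_0,\sigma_n$ of
$\bigoplus_{\nu,d}K'(\nu,d)$, and these commute with the bar
involution.

\vskip 1cm

\section{Tempered modules}

\begin{defi}
Let $o=(x,\phi)$. A local chamber at $o$ is {\it unstable} if its
closure contains a point $(x',\phi)$ with $x\cdot(x'-x)<0$. An element
of $K'_o$, or a local module, is {\it tempered} if its character
vanishes on all unstable chambers.
\end{defi}

Group the coordinates $x_a$ and the masses $m_i$ by their class
$\pm t+\Z$. The local data at $o$ are a product over these classes,
and the space of tempered elements is the tensor product of those of
the factors. We call a factor {\it linear} if $2t\notin\Z$, and a
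{\it mirror} factor otherwise.

We call $\phi\in\Theta$ {\it regular} if $\phi_1\ne0$ and
$\phi_n\ne\frac12$. The regular points form the orbit of $\Theta_+$
under $\sigma_0$ and $\sigma_n$. For regular $\phi$, a linear factor
contains at most one mass and a mirror factor contains none. We may
translate a mass together with the coordinates of its factor, so in
this case every local chamber meets the slice $\R^d\times\{\phi\}$.
When $\phi$ is fixed, we write $x$ for $(x,\phi)$.

\begin{lem}\label{lem:descent}
Fix $\phi\in\overline\Theta$. Let $\Psi_x$ $(x\in\R^d)$ be linear maps
from the $K'_x$ to a fixed vector space. Assume that
$\Psi_{x'}=\Psi_x\circ\Ind_{x'}$ whenever $x'$ is close enough to $x$.
If all $\Psi_x$ vanish on tempered elements, then all $\Psi_x$ are
zero.
\end{lem}

\begin{proof}
Given $x'$, let $x''$ be the point of least norm in the closure of its
facet in the slice. Following the segment from $x'$ to $x''$, we see
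that $\Psi_{x''}=0$ implies $\Psi_{x'}=0$. Only finitely many points
$x''$ occur. So if some $\Psi_x$ is nonzero, there is such an $x$ of
least norm. The space $K'_x$ is spanned by the tempered elements and
the $P^x_z$ with $z$ unstable. Each of the latter is induced from a
nearby point of smaller norm. Hence $\Psi_x=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:orth}
Let $\phi$ be regular, and let $\chi\in K'_x$ be tempered.

{\rm(a)} If $x'$ lies in the closure of the support of $\Ind_x\chi$ in
the slice, then $|x'|>|x|$ or $x'\in Wx$.

{\rm(b)} $\langle\Ind_x\chi',\Ind_x\chi\rangle=\langle\chi',\chi\rangle$
for all $\chi'\in K'_x$.

{\rm(c)} If $\chi'\in K'_{x'}$ is tempered and $x'\notin Wx$, then
$\Ind_{x'}\chi'$ is orthogonal to $\Ind_x\chi$.

\noindent The same holds for induction to the local data at any point.
\end{lem}

\begin{proof}
If the term $w$ of \eqref{eq:char} is nonzero at a point $z$ of the
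slice, then $x\cdot(wz-x)\ge0$. Therefore
$|z|^2\ge|x|^2+|wz-x|^2$. This gives (a). It also shows that only the
trivial coset contributes when $z$ is near $x$, which gives (b). The
pairing in (c) is a combination of values of $\Ind_x\chi$ near $x'$.
If it is nonzero, then $|x'|>|x|$, and by symmetry $|x|>|x'|$.
\end{proof}

\vskip 1cm

\section{Linear factors}

Consider a linear factor. After sign changes, its coordinates and its
masses $\mathbf m=(m^{(1)},\dots,m^{(r)})$ lie in one coset $t+\Z$. We
call the elements $c$ of this coset {\it letters}, and the elements $p$
of $t+\frac12+\Z$ {\it positions}. We keep only a sufficiently large
finite interval of each. Until Proposition \ref{prop:linear} has been
proved, $t$ may be any real number.

Form the graph in which consecutive letters are joined, and for each
mass $m$ add a vertex $\rho_m$ joined to the letter $m$. Let
$\mathbf f$ be Lusztig's algebra of this graph \cite{Lu93}, with our
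$v$ equal to his $v^{-1}$. We denote its generators by the names of
the vertices, and the weight of $\chi$ by $|\chi|$. Let $U$ be the
subalgebra generated by the letters. Let $K(\mathbf m)$ be the span of
the words in which $\rho_{m^{(1)}},\dots,\rho_{m^{(r)}}$ occur once
each, in this order. We multiply Lusztig's form on $K(\mathbf m)$ by
$(1-v^2)^r$.

A generic point near $o$ gives a word: list the coordinates and masses
in increasing order of their displacement from $o$. By Proposition
\ref{prop:ind}(a), this identifies $K'_o$ isometrically with a weight
space of $K(\mathbf m)$. Induction from a nearby point becomes
multiplication. If $r\le1$, the $P^o_z$ are Lusztig's sheaves. Then
$K'_o=K_o$, and the simple classes form the dual canonical basis,
whatever the orientation of the graph \cite[Chapters 13, 14]{Lu93}.
The simple class with the single word $c$ is $[c]=(1-v^2)c$. By
\eqref{eq:char},
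\begin{equation}\label{eq:barprod}
\overline{\chi\chi'}=v^{(|\chi|,|\chi'|)}\,\bar\chi'\,\bar\chi
\qquad\text{if $\chi$ or $\chi'$ lies in }U.
\end{equation}

Let $s$ be a real linear function on the root lattice of $U$. Call
$\chi\in K(\mathbf m)$ {\it $s$-tempered} if, for homogeneous $u\in U$,
it is orthogonal to $uK(\mathbf m)$ when $s(|u|)>0$ and to
$K(\mathbf m)u$ when $s(|u|)<0$. Temperedness in the sense of
Section 3 is the case $s(\alpha_c)=c$. If $s$ vanishes on no root, it
defines a total order $\prec$ on positions: for $p<p'$, we put
$p\prec p'$ if $s$ is positive on $\sum_{p<c<p'}\alpha_c$. For
$s(\alpha_c)=c$ this value is $(p'^2-p^2)/2$, so $\prec$ is the order
by absolute value.

Put $h_c(\chi)=-(\alpha_c,|\chi|)$. A {\it morphism}
$K(\mathbf m)\to K(\mathbf m')$ is a linear map that preserves all
$h_c$, such that both it and its adjoint are maps of $U$-bimodules.

\begin{lem}\label{lem:braid}
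If $s(\alpha_c)>0$, Lusztig's operator $T_c=T''_{c,1}$ is a bijection
from the $s$-tempered elements to the $(s\circ s_c)$-tempered
elements. It is multiplicative and isometric, and it commutes with
morphisms. If $r\le1$, it preserves simple classes.
\end{lem}

\begin{proof}
Write $K=K(\mathbf m)$. Let $K[c]$ and $[c]K$ be the orthogonal
complements of $cK$ and $Kc$, and define $U[c]$ and $[c]U$ likewise.
By \cite[38.1, 38.2.1]{Lu93}, we have $K=\bigoplus_kc^kK[c]$, and
$T_c$ is a multiplicative isometry from $K[c]$ onto $[c]K$. It
preserves simple classes by \cite{Lu96}.

An $s$-tempered element lies in $K[c]$. In a product $uy$ or $yu$ with
$u\in U$ and $y\in K$, expand the second factor in powers of $c$ as
above, and move these powers into the first factor. Modulo $cK$, we
obtain sums of products of elements of $U[c]$ and $K[c]$. The number
$s(|u|)$ can only increase in the first case, and only decrease in the
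second. So temperedness may be tested on such products alone. The
symmetric statement holds for $[c]K$ and $s\circ s_c$, and $T_c$
matches the two families of products. This gives the bijection.

The space $K[c]$ is an integrable $U_v(\mathfrak{sl}_2)$-module, with
one generator acting by
$\mathrm{ad}\,\chi=\chi c-v^{h_c(\chi)}c\chi$. So it is spanned by the
$\mathrm{ad}^ky$ with $y\in K[c]\cap[c]K$. Such a $y$ satisfies the
same relations with the Chevalley generators at $c$ as a generator
$E_j$ with $a_{cj}=-h_c(y)$. Only these relations are used in the
computation of $T_c(\mathrm{ad}^kE_j)$ in \cite[37.2]{Lu93}. Hence
$T_c(\mathrm{ad}^ky)$ is a combination of the $c^ayc^b$ whose
coefficients depend only on $k$ and $h_c(y)$. So $T_c$ commutes with
morphisms.
\end{proof}

From now on, $q=-v$. A {\it bead set} for $m$ is a set $S$ of
positions obtained from $\{p<m\}$ by moves $c-\frac12\to c+\frac12$ to
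unoccupied positions. Its weight is $\alpha_{\rho_m}$ plus the sum of
the corresponding $\alpha_c$.

\begin{prop}\label{prop:linear}
Suppose that $s$ vanishes on no root, and let $\prec$ be its order.

{\rm(a)} The only $s$-tempered elements of $U$ are the scalars.

{\rm(b)} The $s$-tempered elements of $K(m)$ have an orthonormal basis
of simple classes $M_S$, one of each weight of a bead set $S$. Those
of $K(m,m')$ have the orthonormal basis $M_SM_{S'}$.

{\rm(c)} There is a morphism $\hat f\colon K(m,m')\to K(m-1,m'+1)$,
independent of $s$, that commutes with the bar involution and
satisfies
\begin{equation}\label{eq:floc}
\hat f(M_SM_{S'})=\sum_{p\in S\setminus S'}
q^{\#\{p'\in S:\,p'\prec p\}-\#\{p'\in S':\,p'\prec p\}}
M_{S\setminus p}\,M_{S'\cup p}.
\end{equation}
\end{prop}

\begin{proof}
The reflection $s_c$ acts on bead sets and on orders by exchanging the
positions $c\pm\frac12$. By Lemma \ref{lem:braid}, we may therefore
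assume that all $s(\alpha_c)$ are positive. Then $\prec$ is the usual
order, and the tempered elements form the orthogonal complement
$\mathcal N(\mathbf m)$ of $\sum_ccK(\mathbf m)$. Part (a) is now
clear.

By the Serre relations, $K(m)/\sum_ccK(m)$ is an exterior power of the
vector representation of the quantum group on the letters. The basis
$M_S$ of $\mathcal N(m)$ is dual to its canonical basis. The character
of $M_S$ is $1$ on each word that consists of $\rho_m$ followed by a
sequence of moves leading to $S$, and is $0$ elsewhere. The $M_S$ are
simple classes of norm $1$, since they are obtained from $\rho_m$ by
the operators $T_c^{-1}$.

Define $\partial_c$ by $(\partial_c\chi)(w)=\chi(wc)$ for words $w$.
For $\chi\in\mathcal N(\mathbf m)$ we have
\begin{equation}\label{eq:comm}
\chi c=v^{h_c(\chi)}c\chi+\partial_c^*\chi ,
\end{equation}
where $\partial_c^*$ is the adjoint of $\partial_c$ on
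$\mathcal N(\mathbf m)$. It follows that multiplication identifies
$K(\mathbf m)$ isometrically with $U\otimes\mathcal N(\mathbf m)$, and
$\mathcal N(\mathbf m)$ with the tensor product of the
$\mathcal N(m^{(j)})$. This proves (b). It also shows that morphisms
correspond to linear maps of the spaces $\mathcal N$ that preserve the
$h_c$ and commute with all $\partial_c$ and $\partial_c^*$, that is,
to module maps between tensor products of exterior powers.

On a product we have
$\partial_c(\chi\chi')=\chi\,\partial_c\chi'+
v^{h_c(\chi')}(\partial_c\chi)\chi'$. Here $\partial_c$ moves a bead
from $c+\frac12$ to $c-\frac12$. Checking the possible occupations of
these two positions shows that the map \eqref{eq:floc} and its
transpose commute with $\partial_c$. For example, if both positions
lie in $S$ and neither lies in $S'$, the two terms cancel because
$v+q=0$. This is quantum skew Howe duality (cf. \cite{CKM}). So
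\eqref{eq:floc} defines a morphism $\hat f$.

By \eqref{eq:barprod}, the bar conjugate of a morphism is a morphism.
Let $m_0$ be the least letter, so that $\mathcal N(m_0)$ is the vector
representation. Formula \eqref{eq:floc} factors $\hat f$ as
$$K(m,m')\xrightarrow{\ g\otimes1\ }K(m-1,m_0,m')
\xrightarrow{\ 1\otimes g'\ }K(m-1,m'+1),$$
where $g\colon K(m)\to K(m-1,m_0)$ and
$g'\colon K(m_0,m')\to K(m'+1)$ are morphisms. By the Pieri rule, $g$
and $g'$ are unique up to scalars. So suitable multiples of them
commute with the bar involution. The same is then true of $g\otimes1$
and $1\otimes g'$, since their adjoints act on one part of a word.
Hence the bar conjugate of $\hat f$ is a multiple of $\hat f$.

To find the multiple, let $S=\{p<m\}$. If $m>m'$, let $S'=\{p<m'\}$.
Then $M_SM_{S'}=\rho_m\rho_{m'}$, and its image has the value $1$ on
the word $\rho_{m-1}(m-1)(m-2)\cdots(m'+1)\rho_{m'+1}$. If $m\le m'$,
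let $S'=\{p<m'+1\}\setminus\{m-\frac12\}$. Then the image of
$M_SM_{S'}$ is $\rho_{m-1}\rho_{m'+1}$. In both cases the character of
$M_SM_{S'}$ takes only the values $0$ and $1$. So the multiple is $1$.
\end{proof}

\vskip 1cm

\section{Mirror factors}

Now let the positions lie in $\Z$ or in $\frac12+\Z$, and consider a
mirror factor with at most one mass $m$. Fix a choice of signs of its
coordinates. Adding a small number $\pm\epsilon$ to these coordinates
and to $m$ gives two nearby points, at which the factor is linear. We
write $I^\pm$ for induction from these points to the mirror factor.

Let $\flat$ be the linear map that reverses words and changes the sign
of each letter and mass. It preserves the form and the simple classes.
Changing the signs of all coordinates and of $m$ exchanges the two
nearby points, so $I^-X=\sigma I^+X^\flat$. Here $\sigma$ is the
isometry that changes the sign of $m$, or the identity if there is no
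mass.

Let $D$ be the total multiplicity of the hyperplanes of the mirror
factor that do not contain the two points. Each of them separates a
given chamber from exactly one of the two. So \eqref{eq:char} gives
\begin{equation}\label{eq:dual}
\overline{I^+X}=v^{-D}I^-\bar X=v^{-D}\,\sigma I^+\overline{X^\flat}.
\end{equation}
These hyperplanes are $x_a+x_b=0,\pm1$, $x_a=0$ and $x_a=-m$. Let
$\beta_c$ be the number of coordinates equal to $c$, and put
$u_p=\beta_{p-1/2}-\beta_{p+1/2}$. Counting the hyperplanes, we find
\begin{equation}\label{eq:D}
D=\tfrac12\sum_pu_pu_{-p}-\beta_0-\tfrac12(\beta_{1/2}+\beta_{-1/2})
+\beta_{-m},
\end{equation}
where the last term is omitted if there is no mass.

For a positive position $h$, let $Z_h\in U$ be the simple class with
the single word $(-h+\frac12)\cdots(h-\frac12)$. The weights $|Z_h|$
are the only positive roots on which $s(\alpha_c)=c$ vanishes. For a
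set $J$ of positive positions, order the positions by absolute value,
with $h\prec-h$ exactly when $h\in J$. This order comes from a small
perturbation of $s$. Let $M^J_S$ be the corresponding basis of
Proposition \ref{prop:linear}. Then $M_S^\emptyset$ is the tempered
class at the point $+\epsilon$. Also $Z_h^\flat=Z_h$ and
$(M_S^J)^\flat=M^{J'}_{S'}$, where $J'$ is the complement of $J$ and
$S'=\{p:-p\notin S\}$.

\begin{lem}\label{lem:wall}
The $Z_h$ commute with each other. The class $M^J_S$ does not depend
on whether $h\in J$, unless $h\in S$ and $-h\notin S$. In that case,
let $S^0$ be obtained from $S$ by replacing $h$ with $-h$. Then, for
$h\notin J$,
\begin{equation}\label{eq:wall}
Z_h\,M^J_{S^0}=M_S^{J\cup\{h\}}+v\,M_S^J .
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be a product of operators of Lemma \ref{lem:braid} that leads
from the usual order to the order defined by $J$. For $h\notin J$, the
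positions $-h,h$ correspond to adjacent positions $c\pm\frac12$, and
different $h$ give non-adjacent letters $c$.

Apply Lemma \ref{lem:braid} with a function that vanishes on
$\alpha_c$. It shows that $T[c]$ is a simple class of weight $|Z_h|$,
whose words begin with letters $\le0$ and end with letters $\ge0$. No
letter is repeated, so these words are the linear extensions of an
orientation of an interval. All its sources are $\le0$ and all its
sinks are $\ge0$, so the orientation is increasing. Thus $T[c]=Z_h$.

It remains to check the statements for the usual order, with $[c]$ in
place of $Z_h$ and with $T_c$ adjoining $h$ to $J$. If $h_c(M)=0$,
then $T_cM=M$. If $h_c(M)=-1$, then $T_cM=\partial_cM$. If $h_c(M)=1$,
then $T_cM=cM-vMc$ and $\partial_c^*M=Mc-vcM$, so
$[c]M=T_cM+v\,\partial_c^*M$.
\end{proof}

For $\kappa=(l_h)$, indexed by the positive positions, put
$Z_\kappa=v^{\sum l_h^2}\prod_hZ_h^{l_h}$.

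\begin{prop}\label{prop:mirror}
In a mirror factor without mass, $K'_o=K_o$. There is a nonzero
tempered element only if the coordinates are, up to signs, those of
some $Z_\kappa$. In that case the tempered elements are the multiples
of $R_\kappa=I^+Z_\kappa$, and $R_\kappa$ is a simple class.
\end{prop}

\begin{proof}
Grade $E$ by the eigenvalues of $x$. Then $\bN_o$ is the space of
self-adjoint endomorphisms $X$ of degree $1$. Such an $X$ is an
orthogonal sum of dual pairs of graded Jordan blocks. So there are
finitely many $\bG_o$-orbits, and the stabilizers are connected, their
reductive parts being products of general linear and symplectic
groups. Hence $\dim K_o$ is at most the number of orbits.

Given $X$, let $\zeta$ act on each Jordan block by the mean of its
degrees. Up to conjugation, $\zeta\in\R^d$. The operator $2(x-\zeta)$
is the semisimple element of an $\mathfrak{sl}_2$-triple containing
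$X$, and it is orthogonal to $\zeta$. By $\mathfrak{sl}_2$-theory,
$\zeta$ has only positive eigenvalues on the normal space to the orbit
of $X$. Choose $z$ near $o$, in a generic direction close to
$-\zeta+\epsilon x$. Then $\bN_z$ is the part of $\bN_o$ on which
$\zeta\le0$, and the orbit meets it in an open set. So the support of
$P^o_z$ is the closure of the orbit. These sheaves, one for each
orbit, therefore form a basis of $K_o$.

If $\zeta\ne0$, then $z$ is unstable, because $x\cdot\zeta=|\zeta|^2$.
At most one orbit has $\zeta=0$, and there is one only in the case
stated. So the tempered elements form a space of dimension at most $1$
in that case, and of dimension $0$ otherwise.

If $R_\kappa$ is nonzero in a direction $y$, then some
$W_o$-conjugate of $y$ increases along each factor $Z_h$, and hence
$x\cdot y\ge0$. Thus $R_\kappa$ is the class of a tempered module, and
$R_\kappa=a(v)[L]$ with $L$ simple and $a\in\Z_{\ge0}[v^{\pm1}]$. In a
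generic direction close to $x$, the value of $R_\kappa$ at $v=1$ is
$|W_o|$. The corresponding $P^o_z$ is a sum of $|W_o|$ shifts of the
constant sheaf. So $a(1)=1$.

Finally, \eqref{eq:D} gives $D=-\sum l_h(l_h+1)$, and
\eqref{eq:barprod} gives $\overline{Z_\kappa^\flat}=v^DZ_\kappa$. By
\eqref{eq:dual}, $R_\kappa$ is bar-invariant. Hence $a=1$.
\end{proof}

Now suppose that there is a mass. Let $Y$ be a family of $h$-strings,
indexed by the nonnegative positions $h$, with almost all strings
empty. We attach $S$, $J$ and integers $l_h,k_h$ to $Y$ by the
following table. If $0$ is a position, we put $0\in S$ when the
$0$-string begins with $B_0$.
$$\begin{array}{c|ccccc}
h\text{-string}&h\in S&-h\in S&h\in J&l_h&k_h\\ \hline
\text{empty}&\text{no}&\text{yes}&\text{no}&0&0\\
(AB)^lA&\text{no}&\text{no}&\text{no}&l&l\\
B(AB)^l&\text{yes}&\text{yes}&\text{no}&l&l\\
(BA)^{l+1}&\text{yes}&\text{no}&\text{no}&l&l\\
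(AB)^{l+1}&\text{yes}&\text{no}&\text{yes}&l&l+1
\end{array}$$
The set $S$ determines $m$. Put
$$X_Y=v^{\sum k_h^2}\Big(\prod_hZ_h^{l_h}\Big)M_S^J .$$
This is the class of a module. Multiplying \eqref{eq:wall} by
$v^{l^2}Z_h^{l-1}$ gives, at the level $h$, the relation
$C^l=(AB)^l+v^{2l}(BA)^l$ of \eqref{eq:strings}. Consequently:

\vskip 2mm
\noindent$(*)$ {\it The elements $Z_\kappa M_S^\emptyset$ are expressed
in the $X_Y$ by the same matrix that expresses the products of the
$B_h^\beta C_h^{l_h}A_h^\alpha$ $(\alpha,\beta\in\{0,1\})$ in the
families of strings.}
\vskip 2mm

Let $\sigma Y$ be obtained from $Y$ by exchanging all $A_h$ with
$B_h$.

\begin{prop}\label{prop:sigma}
$I^+X_Y=\sigma I^+X_{\sigma Y}$.
\end{prop}

\begin{proof}
For $h>0$, let $a_h$ and $a'_h$ be the numbers of letters $A$ and $B$
in the $h$-string. We claim that $D=-\sum_{h>0}a_ha'_h$. By symmetry
we may assume that $m\ge0$. Then $u_{-h}=-a_h$, while $u_h=a'_h-1$ for
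$h<m$ and $u_h=a'_h$ for $h>m$. For $c\le0$ we have
$\beta_c=\sum_{h>-c}a_h$. If $0$ is a position, then $u_0\in\{0,-1\}$
and $\beta_{1/2}=\beta_{-1/2}-u_0$. Substituting these values in
\eqref{eq:D} proves the claim.

The pairing of $|Z_h|$ with the weight of $S$ is $1$ in the last two
rows of the table, and $0$ in the two rows before them. So
\eqref{eq:barprod} shows that $\overline{X_Y^\flat}$ is
$X_{\sigma Y}$ times a power of $v$. A string of length $2l+1$
contributes $l(l-1)-2l^2=-l(l+1)$ to the exponent. A string of length
$2l+2$ contributes $l(l-1)+l-l^2-(l+1)^2=-(l+1)^2$. The exponent is
therefore $D$. By \eqref{eq:dual}, the elements
$$g=I^+X_Y,\qquad g'=\sigma I^+X_{\sigma Y}=I^-X_{\sigma Y}^\flat$$
satisfy $\bar g=g'$. Both are classes of modules for the same mirror
factor.

By transitivity, $I^+(Z_\kappa M_S^\emptyset)$ is induced from the
tempered simple class $R_\kappa\otimes M_S^\emptyset$ at a regular
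point. By Lemma \ref{lem:orth}, these elements are orthonormal modulo
$v$. By $(*)$, both $g$ and $g'$ then have norm in $1+v\Q[[v]]$. By
\eqref{eq:pos}, their coefficients in the simple classes lie in
$\Z_{\ge0}[v]$.

Simple characters are bar-invariant. So, on every chamber, the
derivatives of $g$ and of $g'$ at $v=1$ are nonnegative. They are also
negatives of each other, so they vanish. Hence the coefficients of $g$
are constants, and $g=\bar g=g'$.
\end{proof}

\vskip 1cm

\section{Decomposition matrices}

Fix $\phi\in\Theta_+$. For a bead configuration $(S,\kappa)$, put
$$\Delta(S,\kappa)=\Ind_{x(S,\kappa)}
\big(R_{\kappa'}\otimes M_{S_1}\otimes\dots\otimes M_{S_n}
\otimes R_{\kappa''}\big),$$
where $\kappa'$ and $\kappa''$ are the parts of $\kappa$ at integral
and at non-integral levels. This module does not depend on $\phi$,
since neither the facet nor the orders $\prec$ do.

When $\phi_1$ tends to $0$, the mass $m_1$ reaches a mirror from
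above, and the integral levels are the nonnegative positions of that
mirror. When $\phi_n$ tends to $\frac12$, the same is true of $-m_n$
and the non-integral levels. In the second case we describe the linear
factor by $-m_n$, applying $\flat$; then a bead at a positive position
stands for a column $\bar n=B_h$. Thus the strings of a proper Young
wall $Y$ define two classes $X'_Y$ and $X''_Y$ as in Section 5. Its
other columns define bead sets $S_2,\dots,S_{n-1}$.

\begin{defi}
The {\it standard module} of a proper Young wall $Y$ is
$$\Delta(Y)=\Ind\big(X'_Y\otimes M_{S_2}\otimes\dots\otimes
M_{S_{n-1}}\otimes X''_Y\big).$$
It is induced from the point over $\phi$ whose linear factors have
these weights.
\end{defi}

\begin{thm}\label{thm:main}
Let $Y$ and $Y'$ run over the proper Young walls in $\cF_{\nu,d}$.

{\rm(a)} The module $\Delta(Y)$ has exactly one composition factor
$L(Y)$ with grading shift $0$, and all its other composition factors
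have positive shifts. Up to shift, the $L(Y)$ are the simple
$\cH(\nu,d)$-modules, each occurring once.

{\rm(b)} We have
$$[L(Y)]=\sum_{Y'}d_{Y',Y}(-v)\,[\Delta(Y')].$$
So the graded decomposition matrix of the standard modules is the
inverse of $(d_{Y',Y}(-v))$.

{\rm(c)} The module $L(Y)$ has bounded support if and only if $Y$ is
reduced.
\end{thm}

\begin{proof}
Let $\mathcal K=\bigoplus_{\nu,d}K(\nu,d)$. Define
$\Phi\colon\cF\to\mathcal K$ by $q\mapsto-v$ and
$u(S,\kappa)\mapsto[\Delta(S,\kappa)]$. By $(*)$ and transitivity,
$\Phi(Y)=[\Delta(Y)]$. Induction from the mirror factors is also
transitive, so Proposition \ref{prop:sigma} shows that $\Phi$ commutes
with $\sigma_0$ and $\sigma_n$.

\vskip 2mm
\noindent(1) {\it The simple modules.} By Propositions
\ref{prop:linear} and \ref{prop:mirror}, the points of the slice
$\phi$ that carry a nonzero tempered element are the conjugates of the
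$x(S,\kappa)$, and each carries a single tempered simple module. These
points are pairwise non-conjugate. By Lemma \ref{lem:orth}, the
$[\Delta(S,\kappa)]$ are orthogonal. Their norms lie in $1+v\Q[[v]]$
and depend only on $\kappa$. Applying Lemma \ref{lem:descent} to
induction modulo their span, we see that they span the same space as
the $P_z$ with $z$ in the slice. This space is the image of $\Phi$,
and it is stable under $\sigma_0$ and $\sigma_n$. Every chamber meets
a regular slice, so the image of $\Phi$ is $\bigoplus K'(\nu,d)$.

Let $L$ be a simple module that is nonzero on the slice. Let $x$ be a
point of least norm in the closure of its support there. Then
$L\circ\Ind_x$ is a nonzero tempered module. So we may take
$x=x(S,\kappa)$, and $L\circ\Ind_x$ contains a shift of the tempered
simple module $M$. By adjunction, $L$ is a quotient of a shift of
$\Delta(S,\kappa)$. By Lemma \ref{lem:orth}(b),
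$\Delta(S,\kappa)\circ\Ind_x$ has the class $[M]$. Thus $L$ is the
only composition factor of $\Delta(S,\kappa)$ that is nonzero near
$x$.

It follows that the $P_z$ of the slice have at most
$\dim\cF_{\nu,d}$ distinct simple summands. So they span the same
space as these summands. The same argument applies to every regular
slice. Therefore $K=K'$, and $\Phi$ is an isomorphism. By Lemma
\ref{lem:orth}(a), the $\Delta(S,\kappa)$ are unitriangular in the
simple classes, ordered by norm. By \eqref{eq:pos}, the off-diagonal
entries lie in $v\Z[v]$. Together with \eqref{eq:strings}, this proves
(a) and gives
\begin{equation}\label{eq:cong}
[L(Y)]\in[\Delta(Y)]+\sum_{Y'}v\Z[v]\,[\Delta(Y')].
\end{equation}
From now on we identify $\cF$ with $\mathcal K$, and the bar refers to
the involution on characters.

\vskip 2mm
\noindent(2) {\it The Chevalley generators.} Let $1\le i<n$. Choose a
point $\phi^0$ on the boundary of $\Theta_+$ at which
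$\phi_i=\phi_{i+1}$ and the other inequalities remain strict. At every
point $o=(x,\phi^0)$, one linear factor is a weight space of
$K(m_i,m_{i+1})$. Let $\hat f$ act on this factor. We claim that
\begin{equation}\label{eq:glue}
f_i\circ\Ind=\Ind\circ\hat f,\qquad
f_i^*\circ\Ind=\Ind\circ\hat f^*,
\end{equation}
where $*$ denotes the adjoint.

Induction from a point near $x$ multiplies this factor on the left and
on the right by elements of $U$. Since $\hat f$ is a morphism, Lemma
\ref{lem:descent} applies to the difference of the two sides. So it is
enough to check \eqref{eq:glue} on tempered elements. By Propositions
\ref{prop:linear} and \ref{prop:mirror}, these have a basis that
induces to the $[\Delta(S,\kappa)]$. On this basis, \eqref{eq:floc} is
the same formula as \eqref{eq:fi}. The adjoints are the transposed
matrices on both sides, because $\kappa$ is unchanged. This proves the
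claim.

The $P_z$ in a slice close to $\phi^0$ span $\mathcal K$, and each of
them is induced from a point over $\phi^0$. By \eqref{eq:glue} and
Proposition \ref{prop:linear}(c), $f_i^*$ sends each of them to a
combination of the $P_{z'}$ with bar-invariant coefficients. Hence
$f_i$ commutes with the bar involution. Conjugating by $\sigma_0$ and
$\sigma_n$ gives the same for $f_0$ and $f_n$. It also holds for each
$e_i$, since on an integrable module $e_i$ is determined by $f_i$ and
the weights.

By Lemma \ref{lem:fi}, the orthogonal complement of a submodule is a
submodule. In particular, the $\cF^{(d)}$ are mutually orthogonal.

\vskip 2mm
\noindent(3) {\it Coordinates at infinity.} Let $y$ be a nonempty
generic list of coordinates, translated far in the positive direction.
Write $z\sqcup y$ for the point obtained by adjoining $y$ to $z$.
Whether a hyperplane that involves $y$ separates $z\sqcup y$ from a
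given point does not depend on $z$. So Proposition \ref{prop:ind}(a)
expresses the character of $P_{z\sqcup y}$ linearly in that of $P_z$.
Hence $P_z\mapsto P_{z\sqcup y}$ defines a linear map $\iota_y$ on
$\mathcal K$. It commutes with $\sigma_0$ and $\sigma_n$. It commutes
with all $e_i,f_i$ by \eqref{eq:glue}, since $y$ may be placed in
other linear factors than the masses. Up to $W$, the unbounded
chambers are exactly those of the form $z\sqcup y$. So a module has
bounded support if and only if its class is orthogonal to
$$\mathcal U=\sum_y\iota_y(\mathcal K).$$

\vskip 2mm
\noindent(4) {\it A Kostka matrix.} Fix $d\ge1$, and take
$\nu=(t,0,\dots,0)$ with $t>2d+2$. Let $u_t\in\cF_{\nu,0}$ be the
extremal wall $1_{t-1}\cdots1_0Y_{\La_0}$. For a partition $\la$ of
$d$, let $\Delta_\la$ be the class of the wall in which the $j$-th
column of $u_t$ is raised by $\la_j$ periods. It is induced from the
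point with one coordinate $m_1+j'-j$ for each box $(j,j')$ of $\la$.
All these letters are positive, so the local character is the one
described in the proof of Proposition \ref{prop:linear}. It is $1$ on
the words of the standard tableaux of shape $\la$.

For a partition $\mu$ of $d$, let $y_\mu$ consist of clusters of
$\mu_1,\mu_2,\dots$ coordinates. The clusters have diameter less than
$1$, and they are far from each other and from the origin. We claim
that
\begin{equation}\label{eq:kostka}
\Delta_\la(y_\mu)=K_{\la'\mu}\prod_j[\mu_j]_v!\,,
\end{equation}
where $K_{\la'\mu}$ is the Kostka number of the conjugate partition.

A nonzero term of \eqref{eq:char} assigns the coordinates to the
boxes. The cluster must increase strictly along rows and weakly along
columns, and the order inside a cluster is arbitrary. Its degree is
the sum of the following contributions:
\begin{itemize}
\item $\pm1$ for each pair of boxes in one cluster, according to their
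order;
\item $1$ for each box $(j,j')$ with $j'<j$;
\item $1$ for each pair of boxes on one diagonal;
\item $-1$ for each pair of boxes $(j-k-1,j'-k)$, $(j,j')$ with
$k\ge0$.
\end{itemize}
The first kind gives the factorials. Charge each pair of the last two
kinds to its lower box $(j,j')$. The last three kinds then give
$0+(j-1)-(j-1)$ if $j'\ge j$, and $1+(j'-1)-j'$ if $j'<j$. Both are
zero, which proves \eqref{eq:kostka}.

The vectors $P_{y_\mu}=\iota_{y_\mu}u_t$ lie in
$\cF^{(d)}\cap\cF_{\nu,d}$, which has dimension $p(d)$ and generates
$\cF^{(d)}$. The Kostka matrix is invertible, so they form a basis of
this space. It pairs perfectly with the span $\mathcal S$ of the
$\Delta_\la$. Since $t$ may have either parity, we obtain two
consequences in each $\cF(\La)$:

(i) $\mathcal U=\bigoplus_{d\ge1}\cF^{(d)}$, and so
$\mathcal U^\perp=\cF^{(0)}$;

(ii) the submodule generated by $\mathcal S$ contains $\cF^{(d)}$.

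\vskip 2mm
\noindent(5) {\it The operators $b_k$.} In the slice $\phi$, the
character $\Delta_\la$ vanishes unless all $|x_a|>m_1-d$. The same is
true of $\overline{\Delta_\la}$ and of every element of $\mathcal S$.
If $[\Delta(S,\kappa)]$ is not in $\mathcal S$, then $x(S,\kappa)$ has
a coordinate of absolute value less than $d+1<m_1-d$. Expand
$\overline{\Delta_\la}$ in the $[\Delta(S,\kappa)]$. If some terms lay
outside $\mathcal S$, then the point $x(S,\kappa)$ of least norm among
them would lie in the closure of the support of their sum, by Lemma
\ref{lem:orth}. This is impossible, so
$\overline{\Delta_\la}\in\mathcal S$. The values \eqref{eq:kostka} are
bar-invariant, and they determine an element of $\mathcal S$. Hence
$\overline{\Delta_\la}=\Delta_\la$.

By Proposition \ref{prop:fock}, $b_k$ kills the extremal wall that
remains when the first $d$ columns of $\Delta_\la$ are removed. It
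lowers each of the first $d$ columns in turn, and these columns
anticommute. So $b_k\Delta_\la$ is a $\Z$-linear combination of the
$\Delta_\mu$ with $|\mu|=d-k$, and is bar-invariant. The difference
between $b_k$ and its bar conjugate therefore kills $\mathcal S$. It
commutes with all $e_i,f_i$, so it kills $\cF^{(d)}$ by (ii). Both
operators kill $\cF^{(0)}$. Hence $b_k$ commutes with the bar
involution.

\vskip 2mm
\noindent(6) {\it Conclusion.} The ground-state walls have $d=0$, and
are bar-invariant. By (2) and (5), our involution is the bar
involution of Definition \ref{def:G}. The classes $[L(Y)]$ are
bar-invariant, and by (a) and \eqref{eq:cong} they form a basis of the
$\Z[v]$-lattice spanned by the walls. So $[L(Y)]$ is the unique
bar-invariant vector congruent to $Y$ modulo $v$, that is,
$[L(Y)]=G(Y)$. This proves (b).

By (3) and (i), $L(Y)$ has bounded support if and only if
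$G(Y)\in\cF^{(0)}$. The $G(Y)$ with $Y$ reduced form a basis of
$\cF^{(0)}$. This proves (c).
\end{proof}

\begin{cor}
{\rm(a)} The entries of the inverse of the matrix $(d_{Y',Y}(q))$ lie
in $\Z_{\ge0}[-q]$.

{\rm(b)} Consider the quotient of $\cH(\nu,d)$ by the ideal generated
by the idempotents of the unbounded chambers. Its simple modules are
parametrized by the reduced proper Young walls in $\cF_{\nu,d}$, and
their characters are given by the global basis of $V(\La)$ through
Theorem \ref{thm:main}{\rm(b)}.
\end{cor}

\begin{example}\label{ex}
Let $\nu=(0,\dots,0,1)$ and $d=1$. There are $n+1$ proper Young walls,
built on $Y_{\La_1}$. Three of them are
$$\begin{aligned}
Y_0&=n_0\,\bar n_1\,n_0\,Y_{\La_0},\\
Y_1&=\overline{(n-1)}_1\,n_0\,(n-1)_0\,Y_{\La_0},\\
Y_2&=\overline{(n-2)}_1\,n_0\,(n-2)_0\,Y_{\La_0}.
\end{aligned}$$
Apply $f_{n-1}f_{n-2}f_n$ to the extremal wall
$n_0\,(n-1)_0\,(n-2)_0\,Y_{\La_0}$. By Proposition \ref{prop:fock}, the
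result is
$$G(Y_0)=Y_0-q^2\,Y_1+q\,Y_2 .$$
Thus the coefficients of the global basis are not multiplicities.

For $\phi\in\Theta_+$, the points
$|m_{n-1}|<\dots<|m_1|<m_n$ cut the positive half-line into $n+1$
intervals. We number them $0,1,\dots,n$ from the origin. The modules
$\Delta(Y_0)$, $\Delta(Y_1)$ and $\Delta(Y_2)$ are induced from the
points $0$, $m_{n-1}$ and $m_{n-2}$. By \eqref{eq:char}, the
characters are as follows.
$$\begin{array}{c|cccc}
\text{interval}&0&1&2&j\ge2\\ \hline
\Delta(Y_0)&v+v^{-1}&1+v^2&v+v^3&v^{j-1}+v^{j+1}\\
\Delta(Y_1)&0&1&v&v^{j-1}\\
\Delta(Y_2)&0&0&1&v^{j-2}\\ \hline
L(Y_0)&v+v^{-1}&1&0&0
\end{array}$$
The last row is $[\Delta(Y_0)]-v^2[\Delta(Y_1)]-v[\Delta(Y_2)]$. It is
bar-invariant and has bounded support, as the theorem predicts for the
reduced wall $Y_0$.
\end{example}

\end{document}
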